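\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\sect}[1]{\bigskip\begin{center}\textbf{#1}\end{center}\nopagebreak}
\newcommand{\num}[1]{\medskip\noindent(\textbf{#1})}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[Equal-rank subalgebra equivalence]{A short proof of equal-rank subalgebra equivalence for Galois monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_\ell$ be the algebraic monodromy groups of a semisimple compatible system of $\ell$-adic representations of a number field. Hui proved that the formal character of the derived group of $G_\ell^\circ$ does not depend on $\ell$, and deduced the same for the number of its factors of type $A_m$ when $m=6$ or $m\geq 9$, and for the parity of the number of its factors of type $A_4$. We give short proofs of both steps, with no added hypothesis. The first becomes a single inclusion of tori, given the classical theorem on $\ell$-adic characters with algebraic Frobenius values. The second becomes two observations about the weight lattice modulo the root lattice.
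\end{abstract}

\maketitle

\sect{\S1. Introduction}

Let $K$ be a number field with absolute Galois group $\Gal_K$. Suppose that for every prime $\ell$ we are given a continuous semisimple representation
\[
\rho_\ell:\Gal_K\longrightarrow \GL_n(\Q_\ell),
\]
and that these are compatible in the sense of Serre \cite{SeA}. This means that any two of them are unramified at almost all places, and have there the same characteristic polynomial of Frobenius, with rational coefficients. Write $G_\ell$ for the Zariski closure of the image of $\rho_\ell$, viewed in $\GL_n(\C)$ through an isomorphism $\overline{\Q}_\ell\cong\C$. Its identity component $G_\ell^\circ$ is reductive. Choose a maximal torus $T_\ell\subset G_\ell^\circ$ and put
\[
S_\ell=(T_\ell\cap[G_\ell^\circ,G_\ell^\circ])^\circ,
\qquad
\fg_\ell^{\mathrm{ss}}=\mathrm{Lie}\,[G_\ell^\circ,G_\ell^\circ].
\]
Then $S_\ell$ is a maximal torus of the derived group.

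One expects $G_\ell^\circ$ to be independent of $\ell$. Serre \cite{SeR} showed that the conjugacy class of $T_\ell$ is, and Hui \cite[Theorems 3.19, 3.21, 4.1]{Hui13} obtained the following results, which we prove anew.

\begin{enumerate}
\item (Theorem 3.3) The $\GL_n(\C)$-conjugacy class of the pair $S_\ell\subset T_\ell$ is independent of $\ell$. In particular, so are the rank and the formal character of the derived group.
\smallskip
\item (Theorem 3.4) The algebras $\fg_\ell^{\mathrm{ss}}$ are all equal-rank subalgebra equivalent (see (2.1)). Equivalently, they have the same rank, the same number of factors $A_m=\mathfrak{sl}_{m+1}$ for $m=6$ and for each $m\geq9$, and the same number modulo $2$ of factors $A_4$.
\smallskip
\item (Theorem 4.1) The same holds for the Tate modules of an abelian variety over any finitely generated extension of $\Q$.
\end{enumerate}

\head{Remark 1.1.} The proof of (1) was streamlined in \cite[Theorem 2.21, Remark 2.22]{Hui20} under additional conditions on the system, and B\"ockle and Hui \cite{BH2} have obtained finer information on $G_\ell/[G_\ell^\circ,G_\ell^\circ]$. Lee \cite[\S1]{Lee} reports an announcement by OpenAI that the isomorphism class of $G_\ell^\circ$ is independent of $\ell$ for systems that are pure and integral up to twist. We use none of these results or hypotheses.

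\head{Remark 1.2.} Some arithmetic is needed for (1), which fails for compatible systems of general profinite groups \cite[\S10]{LP92}. Our one deep input for (1) and (2) is Theorem 3.2, a statement about one-dimensional representations due to Waldschmidt, Henniart and Serre. It is also quoted without proof in \cite{Hui13}. Otherwise we use Chebotarev's theorem and textbook Lie theory.

\medskip
We now describe the arguments and their sources. For (1) we compare two primes at a time. A power of the abelian quotient of $\rho_\ell$ has an $\ell'$-adic companion, which we adjoin to $\rho_{\ell'}$. Characteristic polynomials then show that $(S_{\ell'},T_{\ell'})$ lies in a conjugate of $(S_\ell,T_\ell)$, and symmetry gives equality. The comparison of tori through characteristic polynomials is Serre's idea. Applying transcendence to the abelian quotient, and adjoining an abelian representation, are Hui's ideas. He adjoins a faithful representation of a whole Serre group, bounds the dimension of centers, proves that the bound is attained, and invokes Serre's independence theorems for component groups and for maximal tori. The one-sided inclusion needs none of these steps.

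To pass from (1) to (2), one compares two semisimple Lie algebras that have faithful representations with the same formal character. In \cite[(2.4)--(2.16)]{Hui13} this is done through the angles and projections of roots, the finite subgroups of $\mathrm{SO}(3)$, and several Diophantine equations. We instead place both root systems in a third one, $\Psi$. This device goes back to Larsen and Pink \cite{LP90}, and we use it in the form given by Yu \cite[\S2]{Yu}. Hui and Yu \cite{HY} recently applied it to the case where one representation is irreducible of type A. One could now finish by consulting the classification of root subsystems, closed or not \cite{Osh}. Lemma 2.5 makes that unnecessary. Let $P/Q$ be the weight lattice modulo the root lattice of a subsystem of full rank in an irreducible $\Psi$. If $\Psi$ is classical and not of type A, then $4$ kills $P/Q$. If $\Psi$ is exceptional, then $5$ and $7$ divide $|P/Q|$ to even powers. The second observation adapts the determinant argument for the prime $5$ in \cite[(2.16)]{Hui13}.

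Section 2 contains the Lie theory, section 3 proves (1) and (2), and section 4 proves (3).

\sect{\S2. Root systems and formal characters}

\num{2.1} Lie algebras in this section are complex and semisimple. Representations of $\fg$ and $\fh$ \emph{have the same formal character} if some linear isomorphism between the duals of Cartan subalgebras matches their multisets of weights.

Let $\mathfrak F$ be the free abelian group on the isomorphism classes of simple Lie algebras, and regard a semisimple algebra as the sum of its simple factors. Following \cite[Definition 2.18]{Hui13}, we call $\fg$ and $\fh$ \emph{equal-rank subalgebra equivalent}, and write $\fg\approx\fh$, if $\fg-\fh$ lies in the subgroup of $\mathfrak F$ generated by the differences $\mathfrak a-\mathfrak b$ with $\mathfrak b\subset\mathfrak a$ semisimple of equal rank.

For a root system $\Phi$, possibly non-reduced, let $a_m(\Phi)$ be the number of its irreducible components of type $A_m$, and put
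\[
I(\Phi)=(\operatorname{rank}\Phi,\ a_4(\Phi)\bmod 2,\ a_6(\Phi),\ a_9(\Phi),\ a_{10}(\Phi),\ a_{11}(\Phi),\dots).
\]
We write $I(\fg)$ for the value on the root system of $\fg$. This invariant is additive, so it extends to a homomorphism on $\mathfrak F$. The section proves the following two statements.

\head{Theorem 2.2.} \emph{If $\fg$ and $\fh$ have faithful representations with the same formal character, then $I(\fg)=I(\fh)$.}

\head{Proposition 2.3.} \emph{We have $\fg\approx\fh$ if and only if $I(\fg)=I(\fh)$.}

\medskip
A root system in a Euclidean space is understood to span the space and to have orthogonal reflections. We write $\alpha^\vee=2\alpha/(\alpha,\alpha)$, and $L^*$ for the dual of a lattice $L$. The root and weight lattices of a reduced system $\Phi$ are $Q(\Phi)=\Z\Phi$ and $P(\Phi)=Q(\Phi^\vee)^*$. The order of $P/Q$ is the determinant of the Cartan matrix, and $P/Q$ is the direct sum of the corresponding groups for the components. For $A_m$ the group is cyclic of order $m+1$. For every other irreducible reduced system its order is at most $4$. These facts, and the list of irreducible root systems, are in \cite[Chap.~VI, \S\S1, 4]{Bou}.

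\head{Lemma 2.4.} (Larsen--Pink, Yu) \emph{Under the hypothesis of Theorem 2.2, the root systems of $\fg$ and $\fh$ can be realized in one Euclidean space so that both lie in a root system $\Psi$ of that space, possibly non-reduced.}

\head{Proof.} Identify the two multisets of weights, and let $L$ be the group they generate. It lies in both weight lattices. It contains both sets of roots, since a faithful representation $V$ embeds the adjoint representation in $V\otimes V^*$. Thus both root systems span $L\otimes\R$. The automorphisms of $L$ that permute the weights form a finite group containing both Weyl groups. Fix an inner product invariant under this group. Then both root systems lie in
\[
\Psi=\{\alpha\in L\setminus\{0\}:\ \alpha^\vee\in L^*\}.
\]
This set is finite, because $|\alpha|=2/|\alpha^\vee|$ is bounded on it. For $\alpha\in\Psi$, the reflection $x\mapsto x-(x,\alpha^\vee)\alpha$ is an isometry preserving $L$, so it preserves $\Psi$. Finally, $(\beta,\alpha^\vee)\in\Z$ for $\alpha,\beta\in\Psi$. Hence $\Psi$ is a root system.\qed

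\head{Lemma 2.5.} \emph{If $\Phi\subset\Psi$ are root systems in the same Euclidean space and $\Phi$ is reduced, then $I(\Phi)=I(\Psi)$.}

\head{Proof.} The system $\Phi$ is the direct sum of its intersections with the components of $\Psi$, and each intersection has full rank in its component. So we may assume that $\Psi$ is irreducible, of rank $r$, and we may rescale the inner product.

\smallskip
\emph{Type $A_r$.} Here $\Psi=\{e_i-e_j:i\neq j\}\subset\R^{r+1}$. Since $\Phi$ is stable under its reflections, the condition $e_i-e_j\in\Phi\cup\{0\}$ is an equivalence relation on the indices. If it has $k$ classes, then $\Phi$ has rank $r+1-k$. So $k=1$ and $\Phi=\Psi$.

\smallskip
\emph{Types $B_r$, $C_r$, $D_r$, $BC_r$.} We must show that $a_m(\Phi)=0$ for $m\geq4$. Both $\Phi$ and $\Phi^\vee$ span $\R^r$ and lie in
\[
BC_r=\{\pm e_j,\ \pm2e_j,\ \pm e_j\pm e_k\ (j\ne k)\}.
\]
We claim that $2\Z^r\subset\Z R$ for every subset $R\subset BC_r$ that spans $\R^r$.

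Let $\bar e_j$ be the class of $e_j$ in $\Z^r/\Z R$, and suppose that $\bar e_i\neq-\bar e_i$ for some $i$. Define a non-zero vector $x\in\R^r$ by
\[
x_j=\begin{cases}1&\text{if }\bar e_j=\bar e_i,\\ -1&\text{if }\bar e_j=-\bar e_i,\\ 0&\text{otherwise.}\end{cases}
\]
If $R$ contains $e_j\pm e_k$ or its negative, then $\bar e_j=\mp\bar e_k$, so $x_j\pm x_k=0$. If $R$ contains one of $\pm e_j,\pm2e_j$, then $\bar e_j=-\bar e_j$, so $x_j=0$. Thus $x$ is orthogonal to $R$. This contradiction proves the claim.

Taking $R=\Phi^\vee$ gives $P(\Phi)\subset\frac12\Z^r$. Taking $R=\Phi$ then gives
\[
4P(\Phi)\subset2\Z^r\subset Q(\Phi).
\]
So $m+1$ divides $4$ for every component $A_m$ of $\Phi$.

\smallskip
\emph{Exceptional types.} Now $r\leq8$, so $a_m(\Phi)=0$ for $m\geq9$. Scale so that $(\alpha,\alpha)/2\in\{1,2,3\}$ for all $\alpha\in\Psi$. The Gram determinant $d(\Phi)$ of $Q(\Phi)$, computed in a basis of simple roots $\alpha_i$, is
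\[
d(\Phi)=|P(\Phi)/Q(\Phi)|\cdot\prod_{i=1}^r\frac{(\alpha_i,\alpha_i)}{2}.
\]
Let $p$ be $5$ or $7$. As $r\le 8$, the exponent of $p$ in $d(\Phi)$ is $a_{p-1}(\Phi)$. By the same formula, $p$ does not divide $d(\Psi)$. But
\[
d(\Phi)=[Q(\Psi):Q(\Phi)]^2\,d(\Psi),
\]
so $a_4(\Phi)$ and $a_6(\Phi)$ are even. Two components $A_6$ would need rank $12$, so $a_6(\Phi)=0$.\qed

\head{Proof of Theorem 2.2.} By the two lemmas, $I(\fg)=I(\Psi)=I(\fh)$.\qed

\head{Proof of Proposition 2.3.} This is essentially the argument of \cite[2.19, 2.20]{Hui13}. If $\mathfrak b\subset\mathfrak a$ have equal rank, they share a Cartan subalgebra. Theorem 2.2, applied to a faithful representation of $\mathfrak a$ and its restriction, gives $I(\mathfrak a)=I(\mathfrak b)$. So $\fg\approx\fh$ implies $I(\fg)=I(\fh)$.

For the converse, call an algebra of rank $r$ \emph{neutral} if it is equivalent to $rA_1$. Neutrality is preserved by sums and by cancelling a neutral summand. The algebra $\mathfrak{sp}_{2r}\supset rA_1$ is neutral, and so are $\so_3=A_1$, $\so_4=2A_1$ and $\so_5=\mathfrak{sp}_4$. The equal-rank inclusions $\so_k\oplus\so_4\subset\so_{k+4}$ and $\so_6\subset\so_7$ then show that every $\so_k$ with $k\geq3$ is neutral, including $\so_6=A_3$. Deleting a node from an extended Dynkin diagram gives the following equal-rank subalgebras \cite{BdS}:
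\begin{gather*}
G_2\supset 2A_1,\ A_2;\qquad F_4\supset\so_9;\qquad E_6\supset 3A_2,\ A_1+A_5;\\
E_7\supset A_1+\so_{12},\ A_7;\qquad E_8\supset\so_{16},\ A_8,\ 2A_4.
\end{gather*}
Read in order, these show that the five exceptional algebras and $A_2$, $A_5$, $A_7$, $A_8$, $2A_4$ are neutral. Therefore every $\fg$ satisfies
\[
\fg\approx bA_1+\varepsilon A_4+a_6A_6+\sum_{m\geq9}a_mA_m,
\]
where $a_m$ counts the factors $A_m$ of $\fg$, the number $\varepsilon\in\{0,1\}$ is the parity of $a_4$, and $b$ is determined by the rank. The right side depends only on $I(\fg)$.\qed

\sect{\S3. Compatible representations and independence of $\ell$}

\num{3.1} Fix primes $\ell,\ell'$, possibly equal, and field isomorphisms $\overline{\Q}_\ell\cong\C$ and $\overline{\Q}_{\ell'}\cong\C$. They give $\C$ an $\ell$-adic and an $\ell'$-adic topology, and Zariski closed sets are closed for both. We call a homomorphism $\Gal_K\to\GL_n(\C)$ \emph{$\ell$-adic} (resp.\ \emph{$\ell'$-adic}) if it is continuous for the corresponding topology and unramified at almost all places. Let $F_v$ denote a Frobenius element at $v$.

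An $\ell$-adic $\rho$ and an $\ell'$-adic $\rho'$ are \emph{compatible} if, for almost all $v$, the characteristic polynomials of $\rho(F_v)$ and $\rho'(F_v)$ are equal and have algebraic coefficients. This covers any two members of a system as in \S1. It also covers the $\lambda$-adic systems with coefficients in a number field $E$ considered in \cite[Remark 3.22]{Hui13}, if the two isomorphisms are chosen to agree on $E$.

\head{Theorem 3.2.} (Waldschmidt, Henniart, Serre) \emph{Let $\psi:\Gal_K\to\C^\times$ be an $\ell$-adic character such that $\psi(F_v)$ is algebraic for almost all $v$. Then there are an integer $N\geq1$ and an $\ell'$-adic character $\psi'$ with $\psi'(F_v)=\psi(F_v)^N$ for almost all $v$.}

\medskip
This is the conjunction of two published statements, both recalled in \cite[\S2.4]{BH1}. First, some power $\psi^N$ is locally algebraic \cite{Wal}, \cite[Theorem 7]{Hen}. Second, a locally algebraic abelian semisimple representation has the form $\phi\circ\epsilon_\ell$ \cite[II.2.3, III.2.3]{SeA}. Here $\phi$ is an algebraic representation, over $\C$, of one of Serre's $\Q$-groups $\mathbb S_{\mathfrak m}$, and the canonical maps $\epsilon_\ell:\Gal_K\to\mathbb S_{\mathfrak m}(\Q_\ell)$ satisfy $\epsilon_\ell(F_v)=\epsilon_{\ell'}(F_v)\in\mathbb S_{\mathfrak m}(\Q)$ for almost all $v$. One takes $\psi'=\phi\circ\epsilon_{\ell'}$.

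\head{Theorem 3.3.} \emph{Let $\rho,\rho':\Gal_K\to\GL_n(\C)$ be semisimple and compatible, and let $G,G'$ be the identity components of the Zariski closures of their images. Let $T\subset G$ and $T'\subset G'$ be maximal tori, and put $S=(T\cap[G,G])^\circ$ and $S'=(T'\cap[G',G'])^\circ$. Then some $\sigma\in\GL_n(\C)$ satisfies $T'=\sigma T\sigma^{-1}$ and $S'=\sigma S\sigma^{-1}$.}

\head{Proof.} It suffices to find $\sigma$ with
\begin{equation}\label{incl}
T'\subset\sigma T\sigma^{-1},\qquad S'\subset\sigma S\sigma^{-1}.\tag{A}
\end{equation}
Indeed, exchanging $\rho$ and $\rho'$ then shows that the dimensions agree, so these inclusions of tori are equalities.

Passing to a finite extension of $K$ does not change $G$ or $G'$. It preserves compatibility, since Frobenius elements are replaced by powers. So we may assume that the images are Zariski dense subgroups of $G$ and $G'$. After conjugating $\rho$ and $\rho'$ separately, we may also assume that $T$ and $T'$ lie in the diagonal torus $\Delta$. Let $c:\GL_n\to\mathbb A^{n-1}\times\Gm$ record the coefficients of the characteristic polynomial. Its restriction to $\Delta$ is a finite morphism, whose fibers are the orbits under conjugation by permutation matrices.

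Let $f:G\to G/[G,G]\cong\Gm^s$ be the quotient map. The semisimple part of any $g\in G$ is conjugate in $G$ to some $t\in T$, and then
\begin{equation}\label{jordan}
c(g)=c(t),\qquad f(g)=f(t).\tag{B}
\end{equation}
Every character of $T$ extends to $\Delta$. So the coordinates of $f(g)$ are Laurent monomials in the eigenvalues of $g$, and Theorem 3.2 applies to each coordinate of $f\circ\rho$. Passing to a common multiple $N$ of the exponents, we obtain an $\ell'$-adic homomorphism $\psi':\Gal_K\to\Gm^s$ with $\psi'(F_v)=f(\rho(F_v))^N$ for almost all $v$.

Let $H\subset G'\times\Gm^s$ be the Zariski closure of the image of $(\rho',\psi')$, and let
\[
Z=\{(c(t),f(t)^N):t\in T\}.
\]
The set $Z$ is Zariski closed, being the image of a subtorus of $\Delta\times\Gm^s$ under the finite morphism $c|_\Delta\times\mathrm{id}$. By compatibility and \eqref{jordan}, it contains $(c(\rho'(F_v)),\psi'(F_v))$ for almost all $v$. Chebotarev's theorem therefore gives
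\begin{equation}\label{cheb}
(c\times\mathrm{id})(H)\subset Z.\tag{C}
\end{equation}

The projection $H\to G'$ is surjective, as its image is closed and dense. Since $\Gm^s$ is commutative, it follows that $[H,H]=[G',G']\times\{1\}$. Hence the torus
\[
U=(H\cap(T'\times\Gm^s))^\circ
\]
projects onto $T'$ and contains $S'\times\{1\}$. By \eqref{cheb}, $U$ is covered by the finitely many tori
\[
\{(\sigma t\sigma^{-1},f(t)^N):t\in T\},\qquad\sigma\text{ a permutation matrix}.
\]
Being irreducible, $U$ lies in one of them. For this $\sigma$ we have $\sigma^{-1}T'\sigma\subset T$, and $f^N$ is trivial on $\sigma^{-1}S'\sigma$. The latter group is connected, so $f$ is trivial on it too, and it lies in $(T\cap\ker f)^\circ=S$. This proves \eqref{incl}.\qed

\head{Theorem 3.4.} \emph{In the situation of Theorem 3.3, the Lie algebras $\fg$ of $[G,G]$ and $\fg'$ of $[G',G']$ satisfy $I(\fg)=I(\fg')$ and $\fg\approx\fg'$.}

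\head{Proof.} The Lie algebras of $S$ and $S'$ are Cartan subalgebras of $\fg$ and $\fg'$. By Theorem 3.3 they are conjugate under $\GL_n(\C)$, so the faithful representations of $\fg$ and $\fg'$ on $\C^n$ have the same formal character. Apply Theorem 2.2 and Proposition 2.3.\qed

\head{Remark 3.5.} The bound on the center in \cite[Proposition 3.18]{Hui13} was not needed, but it is quickly recovered. Replace $K$ by the smallest extension over which $\rho$ takes values in $G$. By the two statements quoted after Theorem 3.2, $(f\circ\rho)^N$ factors through a morphism $\mathbb S_{\mathfrak m}\to\Gm^s$. Its image is Zariski dense, so the dimension $s$ of the center of $G$ is at most $\dim\mathbb S_{\mathfrak m}$.

\sect{\S4. Abelian varieties over finitely generated fields}

Since section 3 involves only two primes, Hilbert's irreducibility theorem can replace the specialization theorem of \cite{Hui12} that is used in \cite[\S4]{Hui13}. We need it in Serre's form \cite[\S10.6]{SeM}, \cite[\S1]{SeR}. Let $X$ be a smooth connected variety over a number field. Let $\Gamma$ be a profinite quotient of $\pi_1(X)$ with an open subgroup that is a finite product of finitely generated pro-$p$ groups, for various primes $p$. Then the Frattini subgroup of $\Gamma$ is open, and consequently there is a closed point $x\in X$ for which $\Gal_{k(x)}\to\Gamma$ is surjective.

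\head{Theorem 4.1.} \emph{Let $A$ be an abelian variety over a finitely generated extension $K$ of $\Q$, and let $\rho_\ell$ be the representation of $\Gal_K$ on its rational $\ell$-adic Tate module. Then assertions {\rm(1)} and {\rm(2)} of \S1 hold for the $\rho_\ell$.}

\head{Proof.} Extend $A$ to an abelian scheme over a smooth connected variety $X$ over a number field, with function field $K$. Fix $\ell\neq\ell'$. The image $\Gamma$ of $(\rho_\ell,\rho_{\ell'})$ is a quotient of $\pi_1(X)$. Its open subgroup acting trivially on $A[\ell\ell']$ is closed in the product of a pro-$\ell$ group and a pro-$\ell'$ group, so it is the product of its two projections. These are compact $\ell$-adic and $\ell'$-adic Lie groups, hence topologically finitely generated. So some fiber $A_x$, over a number field $k(x)$, has the same Galois images as $A$ at both $\ell$ and $\ell'$. The two representations attached to $A_x$ are compatible \cite[Chap.~I]{SeA} and semisimple \cite{Fal}, and Theorems 3.3 and 3.4 apply.\qed

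\medskip
The Lie algebra of the $\ell$-adic image and that of its Zariski closure have the same derived algebra \cite[7.9]{Bor}, so either may be used to define $\fg_\ell^{\mathrm{ss}}$.

\end{document}
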